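\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\EO}{EO}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\s}{\sigma}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\JJ}{\mathbb J}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Newton strata of Coxeter type]{Newton strata of Coxeter type in Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz and He classified the basic loci which are unions of classical Deligne-Lusztig varieties attached to Coxeter elements, and G\"ortz, He and Nie extended this to all parahoric levels. We solve the same problem for every Newton stratum, with no restriction on the semisimple group, the cocharacter or the parahoric level. Along the way we determine all unions of Newton strata which are unions of EKOR strata.
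\end{abstract}

\maketitle

\section*{Introduction}

The reduction modulo $p$ of a Shimura variety with parahoric level carries two stratifications of rather different nature. The Newton stratification records the isogeny class of a $p$-divisible group. The Ekedahl-Oort stratification records its $p$-torsion, and the EKOR stratification of \cite{HR} extends it to parahoric level. In general the two cut across each other in a complicated way. When a Newton stratum is a union of EKOR strata, one may hope for an explicit description of its Rapoport-Zink space.

For the basic Newton stratum this is well understood. G\"ortz and He \cite{GH} found all cases, with minuscule cocharacter and maximal parahoric level, in which the basic locus is built from Deligne-Lusztig varieties of Coxeter elements. G\"ortz, He and Nie removed both restrictions in \cite{GHN3}, after treating arbitrary Deligne-Lusztig varieties in \cite{GHN2}. Later work allows fibrations over such varieties \cite{Sh,SSY,SV}. Among all Newton strata, those with a zero-dimensional Rapoport-Zink space were classified by He, Nie and Yu \cite{HNY2}. In this paper we extend the classification of G\"ortz and He to all Newton strata.

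Let $G$ be a connected semisimple group over a non-archimedean local field $F$, let $\mu$ be a conjugacy class of cocharacters, and let $P_K$ be a standard parahoric subgroup defined over $F$. For $[b]\in B(G,\mu)$ we consider
\[
X(\mu,b)_K=\{hP_K\in G(L)/P_K;\ h^{-1}b\s(h)\in P_K\Adm(\mu)P_K\}.
\]
See Section~\ref{prelim} for the notation. We say that $X(\mu,b)_K$ is of \emph{Deligne-Lusztig type} if it is a union of images of classical Deligne-Lusztig varieties for parahoric subgroups of the $\s$-centralizer $\JJ_b$. It is of \emph{Coxeter type} if these varieties can be attached to Coxeter elements. No compatibility with EKOR strata is required; see \S\ref{def}.

For a Frobenius orbit $O$ of simple roots, let $c_O(b)=\la\omega_O,\mu^\diamond-\nu_b\ra\geq0$ be the distance at $O$ between the Hodge and Newton polygons. The \emph{Hodge-Newton type} $\HN(b)$ is the union of the orbits with $c_O(b)>0$. In \S\ref{types} we recall constants $\delta_O\in[0,1)$, which vanish if $G$ is quasi-split. We call $(\mu,b)$ \emph{minute} if
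\[
c_O(b)+\delta_O\leq1\ \text{ for all }O,\qquad c_O(b)=0\ \text{ if $\nu_b$ has a break at }O.
\]
For basic $b$ this is the condition on $\mu$ introduced in \cite{GHN2}. Our results are the following.

\begin{thmA}
For any $(G,\mu,b,K)$ the following are equivalent.
\begin{enumerate}
\item $X(\mu,b)_K$ is of Deligne-Lusztig type.
\item The Newton stratum of $[b]$ is a union of EKOR strata.
\item The pair $(\mu,b)$ is minute.
\end{enumerate}
In particular, \textup{(1)} and \textup{(2)} do not depend on $K$.
\end{thmA}

Let $r(\mu,b)$ be the sum of the $F$-ranks of those quasi-simple factors of $\JJ_b$ whose simple roots lie in $\HN(b)$.

\begin{thmB}
We always have $\dim X(\mu,b)_K\geq r(\mu,b)$, and the following are equivalent.
\begin{enumerate}
\item $X(\mu,b)_K$ is of Coxeter type.
\item The pair $(\mu,b)$ is minute, and each of the Levi data $(M_\xi,\mu_\xi,K_\xi)$ of \S\ref{levi} is one of the triples of Coxeter type classified in \cite{GHN3}.
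\item $\dim X(\mu,b)_K=r(\mu,b)$.
\end{enumerate}
\end{thmB}

For split groups and minuscule $\mu$ the resulting list is written out in \S\ref{table}. Once a Newton stratum is known to be minute, its geometry comes from the Hodge-Newton decomposition of \cite{GHN2}. The real task is to exclude all other strata. We do so by comparing the two stratifications in general.

\begin{thmC}
Let $(G,\mu,K)$ be arbitrary.
\begin{enumerate}
\item The Hodge-Newton type is constant on each EKOR stratum.
\item Among the classes of a given Hodge-Newton type $H$ there is a smallest one, $[b_H]$. For each $[b]$ of type $H$, some EKOR stratum meets both $[b]$ and $[b_H]$.
\item If $P_K$ is an Iwahori subgroup, or fixes a rational special vertex, then a single EKOR stratum meets all classes of type $H$.
\item The conclusion of \textup{(3)} fails for $PGSp_8$ with the Siegel cocharacter and a suitable maximal parahoric subgroup.
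\end{enumerate}
\end{thmC}

By (1) and (2), a union of Newton strata is a union of EKOR strata if and only if it is defined by a condition on the Hodge-Newton type. In the Siegel case, at any parahoric level, an isogeny invariant of the $p$-divisible group which is constant on EKOR strata is therefore a function of the $p$-rank.

For basic $b$, Theorems A and B are essentially the main results of \cite{GHN2} and \cite{GHN3}. In \cite{GHN2} the necessity of the minute condition at general level uses the classification of Dynkin diagrams, while our proof of Theorem A is uniform. Theorem C (1) is implicit in \cite{GHN2}. Theorem C (3) goes back to Oort \cite{Oo} for principally polarized abelian varieties. For quasi-split groups and special level it is due to He, Nie and Yu \cite{HNY1}, and in that setting it yields the equivalence of (2) and (3) in Theorem A. Part (4) shows that this route is closed at general level.

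The proof of Theorem C (2) combines
\begin{itemize}
\item the theory of $P$-alcoves \cite{GHKR,GHN1,Vi};
\item a convexity property of Bruhat intervals;
\item a numerical invariant of EKOR strata, which increases when we deform an element out of a Levi subgroup.
\end{itemize}

Section 1 contains the notation. Sections 2, 3 and 4 develop the three ingredients in turn. In Section 5 we compare Newton and EKOR strata, and in Section 6 we prove Theorems A and B. Section 7 contains the examples, including Theorem C (4).

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $L$ be the completed maximal unramified extension of $F$, with Frobenius $\s$. Fix a maximal $L$-split torus of $G$, defined over $F$, whose apartment contains a $\s$-stable alcove $\fa$. Let $I$ be the Iwahori subgroup of $\fa$. We write $\tW$, $W_a$ and $W_0$ for the Iwahori-Weyl group, the affine Weyl group and the relative Weyl group, and $\tS$ for the set of simple affine reflections. A lift of $w\in\tW$ to $G(L)$ is denoted by $\dot w$.

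Choosing a special vertex, we identify the apartment with a Euclidean vector space $V$ on which $t^\lambda$ acts as translation by $\lambda$. The walls are the zero sets of the affine roots $\alpha+k$, where $k\in\ZZ$ and $\alpha$ lies in a reduced root system $\Phi$. The group $\tW\rtimes\la\s\ra$ acts on $V$ by affine isometries. The linear part of an affine map $f$ is denoted by $\bar f$. We fix a basis $\Delta$ of $\Phi$, whose choice is immaterial, and let $\s_0\in W_0\bar\s$ be the element preserving it.

Let $K\subset\tS$ be $\s$-stable with $W_K$ finite, and let $P_K\supset I$ be its parahoric subgroup. We fix a $\s$-invariant point $x$ in the closure $\bar\fa$ whose stabilizer in $W_a$ is $W_K$. A vector $\xi$ is \emph{$K$-dominant} if $\bar a(\xi)\geq0$ for every affine root $a$ which vanishes at $x$ and is positive on $\fa$.

The paper \cite{GH} assumes that $G$ is tamely ramified. The results we quote from it hold for all reductive groups; see \cite[\S2]{GHN3} and \cite[\S6]{HR}.

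\subsection{$\s$-conjugacy classes}
For $w\in\tW$, some power $(w\s)^n$ acts as a translation by a vector $n\nu_w$. Clearly
\begin{equation}\label{height}
(\xi,\nu_w)=(\xi,w\s(y)-y)\quad\text{for all }y\in V,\text{ if }\overline{w\s}(\xi)=\xi .
\end{equation}
We denote by $\nu_b$ the dominant Newton point of a $\s$-conjugacy class $[b]$. Every class contains some $\dot w$, and then $\nu_b\in W_0\nu_w$. We have $\ell(w)\geq\la2\rho,\nu_b\ra$, and $w$ is \emph{straight} if equality holds. Let $B(G)_w$ be the set of classes which meet $I\dot wI$.

\subsection{Hodge-Newton types}\label{types}
We also write $\mu$ for the dominant translation attached to the given cocharacter, and $\mu^\diamond\in V$ for its $\s_0$-average. The set $B(G,\mu)$ consists of the classes with the same Kottwitz invariant as $t^\mu$ and with $\nu_b\leq\mu^\diamond$. Its elements are determined by their Newton points.

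For a $\s_0$-orbit $O\subset\Delta$, let $\omega_O$ be the sum of the corresponding fundamental weights, and let $\delta_O$ be the fractional part of $\la\omega_O,\s(0)\ra$. We call $O$ a \emph{break} of a $\s_0$-invariant dominant vector $\nu$ if $\alpha(\nu)>0$ for $\alpha\in O$. By \cite[Theorem 1.1 and Lemma 2.5]{HN2}, such a vector $\nu\leq\mu^\diamond$ comes from $B(G,\mu)$ if and only if
\begin{equation}\label{integral}
\la\omega_O,\mu^\diamond-\nu\ra+\delta_O\in\ZZ\quad\text{for every break $O$ of $\nu$.}
\end{equation}
We define $c_O(b)$ and $\HN(b)$ as in the introduction. Distinct simple roots pair nonpositively, which gives the following remark.

\smallskip
$(*)$ Let $\nu=\mu^\diamond-\sum_{\alpha\in H}d_\alpha\alpha^\vee$ with all $d_\alpha>0$, and let $\beta\in\Delta-H$. Then $\beta(\nu)\geq0$, and whether $\beta(\nu)>0$ does not depend on the $d_\alpha$.

\subsection{The two stratifications}
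Let $\Adm(\mu)$ be the set of $w$ with $w\leq t^{\mu'}$ for some $\mu'\in W_0\mu$. Put $Y_K=P_K\Adm(\mu)P_K$ and $\EO^K(\mu)=\Adm(\mu)\cap{}^K\tW$, where ${}^K\tW$ is the set of elements without left descent in $K$. By \cite[Proposition 5.1]{HH} and \cite[\S3.2]{GH},
\[
\EO^K(\mu)=W_K\Adm(\mu)W_K\cap{}^K\tW,\qquad
Y_K=\bigsqcup_{w\in\EO^K(\mu)}P_K\cdot_\s I\dot wI .
\]
Here $\cdot_\s$ is $\s$-conjugation. The sets on the right are the \emph{EKOR strata}. The \emph{Newton strata} are the sets $Y_K\cap[b]$, and they are nonempty exactly for $[b]\in B(G,\mu)$ by \cite{He2}. The EKOR stratum of $w$ meets $[b]$ if and only if $[b]\in B(G)_w$. For integral models satisfying the axioms of \cite{HR}, the strata of the special fiber meet each other in the same pattern.

\subsection{Root subgroups and Levi subgroups}\label{groups}
For $\alpha\in\Phi$, let $U_\alpha\subset G(L)$ be the root subgroup whose elements fix half-apartments of the form $\{\alpha\geq\text{const}\}$. For each affine root $a$, with reflection $r_a$, Bruhat-Tits theory provides an element
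\begin{equation}\label{sl2}
u_a=u'\dot r_au''\in U_{\bar a},\qquad u',u''\in U_{-\bar a},
\end{equation}
where $u_a$ fixes $\{a\geq0\}$ and $u',u''$ fix $\{a\leq0\}$. These elements lie in the parahoric subgroups of the points they fix. If $a(y)>0$, then $u_a$ lies in the pro-unipotent radical of the parahoric subgroup of $y$. We fix one $u_a$ for each $a$.

For $\xi\in V$, let $M_\xi$ be the semistandard Levi subgroup of $G_L$ whose roots vanish on $\xi$. Let $N_\xi$ be the group generated by the $U_\alpha$ with $\alpha(\xi)>0$. The affine Weyl group $W_\xi\subset W_a$ of $M_\xi$ has an alcove $\fa_\xi\supset\fa$, with simple reflections $\tS_\xi$ and Iwahori subgroup $I_\xi=I\cap M_\xi(L)$. If $s\in\tS$ and $\bar s\xi\neq\xi$, then $s\fa\subset\fa_\xi$, so
\begin{equation}\label{move}
s\fa_\xi=\fa_{\bar s\xi},\qquad \dot sI_\xi\dot s^{-1}=I_{\bar s\xi}.
\end{equation}
Suppose that $\overline{w\s}$ fixes $\xi$ and that $g\in M_\xi(L)\dot w$. Then
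\begin{equation}\label{unip}
N_{\pm\xi}\,g=N_{\pm\xi}\cdot_\s g .
\end{equation}
Indeed, $N_{\pm\xi}$ has a central filtration whose quotients are isocrystals under $\phi=\Ad(g)\s$, and $\phi-1$ is surjective on any isocrystal over $L$.

\section{Iwahori double cosets}

\subsection{The cone $C(w)$}
Let $\Inv(w)$ be the set of affine roots which are negative on $\fa$ and positive on $w\fa$. We call $w$ \emph{$\xi$-positive} if $\bar a(\xi)\geq0$ for all $a\in\Inv(w)$, and we set
\[
C(w)=\{\xi\in V;\ \overline{w\s}(\xi)=\xi\text{ and $w$ is $\xi$-positive}\}.
\]
This is a way of writing the $P$-alcove condition of \cite{GHKR}.

\subsection{Deligne-Lusztig reduction}
The next proposition restates results of \cite{GHKR,GHN1,He2,Vi} in the form we need. We include a short proof.

\begin{prop}\label{red}
Let $w\in\tW$.
\begin{enumerate}
\item Every class in $B(G)_w$ contains $\dot z$ for some straight $z\leq w$.
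\item Let $\xi\in C(w)$ and $[b]\in B(G)_w$. Then $[b]$ meets $I_\xi\dot w$, and $(\xi,\nu)=(\xi,\nu_w)$ for some $\nu\in W_0\nu_b$.
\item There are $[b]\in B(G)_w$ and $\xi\in C(w)\cap W_0\nu_b$ with $(\xi,\nu_w)=(\xi,\xi)$. If $w$ is straight, we may take $\xi=\nu_w$.
\end{enumerate}
\end{prop}

\begin{proof}
For $s\in\tS$, the Bruhat relations give (see \cite[\S4]{He1})
\begin{equation}\label{DL}
B(G)_w=\begin{cases}B(G)_{sw\s(s)}&\text{if }\ell(sw\s(s))=\ell(w),\\
B(G)_{sw}\cup B(G)_{sw\s(s)}&\text{if }\ell(sw\s(s))<\ell(w).\end{cases}
\end{equation}
For $\xi$ fixed by $\overline{w\s}$, let $B_\xi(w)$ be the set of classes meeting $I_\xi\dot w$, or equivalently $I_\xi\dot w\s(I_\xi)$. If $\bar s\xi=\xi$, then $s\in\tS_\xi$, and the Bruhat relations in $M_\xi(L)$ give \eqref{DL} for $B_\xi$ as well. Otherwise $B_\xi(w)=B_{\bar s\xi}(sw\s(s))$ by \eqref{move}.

By \cite{HN1} (see \cite[Theorem 2.3]{He1}), a sequence of $\s$-conjugations by simple reflections, none increasing the length, takes any element to one of the form $uz$. Here $W_J$ is finite, $u\in W_J$, and $z\in{}^J\tW$ is straight with $\Ad(z)\s(J)=J$. Arguing by induction on the length, we have three steps to check.

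\emph{Step 1: $w=uz$.} Here $B(G)_w=\{[\dot w]\}=\{[\dot z]\}$ by \cite[\S3]{He1}, which gives (1) and (2). A power of $z\s$ is a translation preserving the walls of $J$. So $W_J$ fixes the vector $\nu_z$, and $\nu_w=\nu_z$. Since $z$ is straight, $\Inv(z)\subset\Inv((z\s)^n)$ for all $n\geq1$, so $z$ is $\nu_z$-positive. As $\Inv(w)=\Inv(u)\cup u\Inv(z)$, we get (3) with $\xi=\nu_w$.

\emph{Step 2: the assertions for $w$ and $w'=sw\s(s)$ are equivalent if the lengths agree.} Unless $w=w'$, we may assume by symmetry that $w=sw_1$ and $w'=w_1\s(s)$ with $w_1$ shorter. Let $a$ be the affine root of $s$ which is negative on $\fa$. Then
\[
\Inv(w)=s\Inv(w_1)\cup\{a\},\qquad s\Inv(w')=s\Inv(w_1)\cup\{w\s(a)\}.
\]
The linear parts of $a$ and $w\s(a)$ agree on vectors fixed by $\overline{w\s}$. Hence $C(w')=\bar sC(w)$. Since also $\nu_{w'}=\bar s\nu_w$, this settles (2) and (3). For (1), a straight $z\leq w$ either satisfies $z\leq w_1$, or equals $sz_1>z_1$ with $z_1\leq w_1$. In the second case $z_1\s(s)\leq w'$ is a straight $\s$-conjugate of $z$. The other direction is the same.

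\emph{Step 3: the assertions for $w_1=sw$ and $w_2=sw\s(s)$ imply those for $w$ if $\ell(w_2)<\ell(w)$.} Part (1) is clear. With $a$ as above,
\[
\Inv(w)=s\Inv(w_2)\cup\{a,-w\s(a)\},\qquad \Inv(w_1)=\Inv(w_2)\cup\{w_2\s(a)\}.
\]
Therefore $C(w)=C(w_i)\cap\ker\bar a$ for $i=1,2$. On this cone $(\cdot,\nu_w)=(\cdot,\nu_{w_i})$ by \eqref{height}. This proves (2).

Now let $\xi_i$ be fixed by $\overline{w_i\s}$ for $i=1,2$. Since $w_1\s=w_2\s s$, we have $(\xi_1,\xi_2)=(\bar s\xi_1,\xi_2)$, that is, $\bar a(\xi_1)\bar a(\xi_2)=0$. So one of the two fixed spaces lies in $\ker\bar a$, and $C(w)=C(w_i)$ for that $i$. This proves (3).
\end{proof}

\section{The admissible set}

\subsection{Faces}
Let $\Pi$ be the convex hull of $W_0\mu$, and put $m(\xi)=\max_{v\in\Pi}(\xi,v)$. Since $\Pi$ is stable under reflections,
\begin{equation}\label{face}
v\in\Pi,\quad(\xi,v)=m(\xi),\quad\alpha(v)>0\quad\Longrightarrow\quad\alpha(\xi)\geq0 .
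\end{equation}
Part (1) below is the well-known permissibility of admissible elements. For more on the faces of $\Adm(\mu)$, see \cite{Yu}.

\begin{lem}\label{faces}
Let $w\in\Adm(\mu)$, $\xi\in V$ and $e\in\fa$.
\begin{enumerate}
\item We have $wy-y\in\Pi$ for all $y\in\bar\fa$.
\item Let $z\leq w$ with $(\xi,ze-e)=m(\xi)$. Then $\bar w\bar z^{-1}$ fixes $\xi$, we have $(\xi,we-e)=m(\xi)$, and $w$ is $\xi$-positive.
\item If $w$ is $\xi$-positive, then $w\leq t^{\mu'}$ for some $\mu'\in W_0\mu$ with $(\xi,\mu')=m(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r$ is a reflection with $rw<w$, its wall separates $\fa$ from $w\fa$. So $rwy-y$ lies on the segment from $v=wy-y$ to $\bar rv$. This gives (1) by descending induction.

For $y=e$ the segment is nondegenerate and $rwe-e$ is an interior point. If this point maximizes $(\xi,\cdot)$ on $\Pi$, then so do both ends, and $\bar r\xi=\xi$. Going up a chain from $z$ to $w$ gives the first two claims of (2). The third follows from \eqref{face}, because $\bar a(we-e)>0$ for $a\in\Inv(w)$.

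For regular $\xi$, part (3) is \cite[Corollary 4.4]{HH}. In general, apply this case to $\xi+\epsilon(we-e)+\epsilon^2\zeta$, with $\zeta$ regular and $\epsilon>0$ small.
\end{proof}

\subsection{Bruhat intervals}
A $W_a$-orbit in $V$ is a quotient of $W_a$ by a standard parabolic subgroup, so it carries a Bruhat order. For a reflection $r$, we have $p<rp$ if and only if $p$ lies strictly on the same side of its wall as $\fa$. For finite Weyl groups, the following lemma is contained in the theory of Bruhat interval polytopes \cite{TW,CDM}.

\begin{lem}\label{cone}
Let $p\leq q$ in a $W_a$-orbit. Then $q-p$ lies in the convex cone $D(p,q)$ generated by the vectors $rp-p$, where $r$ runs over the reflections with $p<rp\leq q$.
\end{lem}

\begin{proof}
We use induction on the length of $q$, and may assume $p\neq q$. Choose $s\in\tS$ with $sq<q$, and put $v=q-sq$ and $D=D(p,q)$. By the lifting property, the set of points below $q$ is $s$-stable and $\min(p,sp)\leq sq$. For a reflection $r\neq s$ and any point $p'$, we have $p'<rp'$ if and only if $sp'<srp'$. The induction hypothesis gives
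\begin{equation}\label{plus}
q-p\in v+D\qquad\text{if }p\leq sq .
\end{equation}

If $sp>p$, then $sp-p\in D$ is a positive multiple of $v$, and \eqref{plus} concludes. If $sp=p$, then $D$ is $\bar s$-stable and contains $sq-p$, hence also $q-p$.

Finally let $sp<p$. By induction $sq-sp\in D(sp,sq)$. The map $\bar s$ sends each generator of this cone with $r\neq s$ into $D$. The generator with $r=s$ occurs only if $p\leq sq$, and is sent to a negative multiple of $v$. So either $q-p\in D$, or $p\leq sq$ and $q-p\in-cv+D$ with $c>0$. In the latter case, a convex combination with \eqref{plus} eliminates $v$.
\end{proof}

\section{$P_K$-stable pieces}

\subsection{A numerical invariant}
We use a metric version of the sequences of B\'edard and Lusztig recalled in \cite[\S4]{GH}. For $w\in{}^K\tW$, no wall through $x$ separates $\fa$ from $w\fa$. So we can fix $\epsilon\in(0,1)$ such that
\[
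x+\epsilon(w\bar\fa-x)\subset\bar\fa\qquad\text{for all }w\in\EO^K(\mu).
\]
For $g\in G(L)$ we define points $y_n(g)$ of the building of $G$ over $L$. Put $y_0(g)=x$, and let $y_{n+1}(g)$ be the point at proportion $\epsilon$ along the geodesic from $x$ to $g\s(y_n(g))$. Let $d_n(g)$ be the length of this geodesic. We order the sequences $d(g)=(d_n(g))_{n\geq0}$ lexicographically.

The sequence $d(g)$ is invariant under $\s$-conjugation by $P_K$. If $g\in I\dot wI$ with $w\in\EO^K(\mu)$, then by induction $y_n(g)=y_n(\dot w)\in\bar\fa$, since $I$ fixes $\bar\fa$ pointwise. Hence $d$ is constant on the EKOR stratum of $w$. We denote its value by $d(w)$.

\subsection{Leaving a Levi subgroup}

\begin{prop}\label{key}
Let $w\in\EO^K(\mu)$ and $\xi\in C(w)$ with $(\xi,\nu_w)\neq m(\xi)$. Then there is $u\in N_\xi\cup N_{-\xi}$ such that, for all $i\in I$,
\[
iu\dot w\in Y_K\qquad\text{and}\qquad d(iu\dot w)>d(w).
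\]
\end{prop}

\begin{proof}
Put $\eta=\bar w^{-1}\xi$. Then $w^{-1}\in\Adm(-\mu)$ is $(-\eta)$-positive. By Lemma~\ref{faces} (3) we have $w^{-1}\leq t^{-\mu'}$ for some $\mu'\in W_0\mu$ with $(\eta,\mu')=m(\eta)=m(\xi)$. The points $p=w^{-1}x$ and $q=x-\mu'$ satisfy $p\leq q$, and by \eqref{height}
\[
(\eta,q-p)=(\xi,wx-x)-m(\xi)=(\xi,\nu_w)-m(\xi)\neq0 .
\]
Lemma~\ref{cone} gives a reflection $r'$ with $p<r'p\leq q$ whose linear part moves $\eta$.

Let $r=wr'w^{-1}$. Then $\bar r\xi\neq\xi$, and $r'p\leq q$ implies $rw\in W_K\Adm(\mu)$. Since $p<r'p$, we can write $r=r_a$ with $a(x)<0$ and $a<0$ on $w\fa$. In particular $a<0$ on $\fa$. Take $u=u_a\in N_{\pm\xi}$. By \eqref{sl2}, the element $g=iu\dot w$ lies in $I\dot r\dot wI\subset Y_K$.

Write $y_n=y_n(\dot w)$, and let $E\subset V$ be the affine span of all the $y_n$. It contains $x$ and every $w\s(y_n)$, so $w\s(E)=E$. Thus $x$ lies in the affine span of the points $w\s(y_n)$. As $a(x)\neq0$, there is a smallest $n$ with $a(w\s(y_n))\neq0$, and this value is negative.

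For $k<n$ the element $u$ fixes $w\s(y_k)$. Hence $y_k(g)=y_k$ for $k\leq n$, and $d_k(g)=d_k(w)$ for $k<n$. The points $x$ and $w\s(y_n)$ lie strictly on the same side of the wall of $r$. So \eqref{sl2} gives
\[
d_n(g)=|rw\s(y_n)-x|>|w\s(y_n)-x|=d_n(w).\qedhere
\]
\end{proof}

\section{Newton strata and EKOR strata}

\subsection{Part (1) of Theorem C}

\begin{prop}\label{const}
Let $z\leq w$ in $\Adm(\mu)$ and $[b]\in B(G)_w$. Then $\HN(b)\subset\HN(\dot z)$. In particular, $\HN$ is constant on $B(G)_w$.
\end{prop}

\begin{proof}
Let $O$ be an orbit outside $\HN(\dot z)$, and let $\lambda$ be the sum of the fundamental coweights for $O$. Then $(\xi_0,\nu_z)=(\lambda,\mu)$ for some $\xi_0\in W_0\lambda$. Let $\xi$ be the average of the $\overline{z\s}$-orbit of $\xi_0$. This orbit lies in $W_0\lambda$, so $m(\xi)\leq(\lambda,\mu)$. For a $\s$-invariant $e\in\fa$ we have $(\xi,ze-e)=(\xi,\nu_z)=(\lambda,\mu)$, and this number therefore equals $m(\xi)$.

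By Lemma~\ref{faces} (2), $\xi\in C(w)$ and $(\xi,\nu_w)=(\lambda,\mu)$. Proposition~\ref{red} (2) gives $\nu\in W_0\nu_b$ with $(\lambda,\mu)=(\xi,\nu)\leq(\lambda,\nu_b)$. Hence $c_O(b)=0$. The last assertion now follows from Proposition~\ref{red} (1).
\end{proof}

\subsection{Part (2) of Theorem C}

\begin{thm}\label{star}
Let $[b]\in B(G,\mu)$ have type $H$. The orthogonal projection of $\mu^\diamond$ to $H^\perp$ is the Newton point of a class $[b_H]\in B(G,\mu)$ of type $H$, and $[b_H]\leq[b]$. There is $w\in\EO^K(\mu)$ such that $B(G)_w$ contains both $[b]$ and $[b_H]$.
\end{thm}

\begin{proof}
Among the $w\in\EO^K(\mu)$ with $[b]\in B(G)_w$, choose one with $d(w)$ maximal. We claim that $(\xi,\nu_w)=m(\xi)$ for all $\xi\in C(w)$. Suppose not, and take $u\in N_{\pm\xi}$ as in Proposition~\ref{key}. By Proposition~\ref{red} (2) there is $i\in I_\xi$ with $i\dot w\in[b]$. Then $iu\dot w=(iui^{-1})i\dot w$ lies in $[b]$ by \eqref{unip}. Its EKOR stratum contradicts the choice of $w$.

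Now take $[b']\in B(G)_w$ and $\xi\in W_0\nu_{b'}$ as in Proposition~\ref{red} (3). The claim gives $(\xi,\xi)=m(\xi)$, that is, $(\nu_{b'},\mu^\diamond-\nu_{b'})=0$. By Proposition~\ref{const}, $[b']$ has type $H$. So $\nu_{b'}\in H^\perp$, and it is the projection of $\mu^\diamond$. Finally, $\nu_b-\nu_{b'}$ lies in the span of $H^\vee$ and pairs nonnegatively with $H$. It is therefore a nonnegative combination of $H^\vee$.
\end{proof}

\subsection{Minute pairs}

\begin{prop}\label{minute}
The Newton stratum of $[b]$ is a union of EKOR strata if and only if $(\mu,b)$ is minute.
\end{prop}

\begin{proof}
By Proposition~\ref{const} and Theorem~\ref{star}, the first condition says that $[b]$ is the only class of its type $H$. The vanishing of $c_O(b)$ at all breaks says that $[b]=[b_H]$. So we may assume $[b]=[b_H]$. We must show that a second class of type $H$ exists if and only if $c_O(b)+\delta_O>1$ for some $O$.

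Let $[b']$ be a second class. Then $\nu_{b'}-\nu_b$ is nonzero and orthogonal to $\nu_b$, so $(\nu_{b'},\nu_{b'}-\nu_b)>0$. Hence $c_O(b')<c_O(b)$ at some break $O$ of $\nu_{b'}$. This forces $O\subset H$. By \eqref{integral}, $c_O(b')+\delta_O$ is then a positive integer, and so $c_O(b)+\delta_O>1$.

Conversely, let $c_O(b)+\delta_O>1$, so that $O\subset H$. Let $\varpi$ be the vector in the span of $H^\vee$ which pairs to $1$ with $O$ and to $0$ with $H-O$. Choose $t>0$ such that $\nu=\nu_b+t\varpi$ satisfies $\la\omega_O,\mu^\diamond-\nu\ra=1-\delta_O$. The vector $\mu^\diamond-\nu=\sum_{\alpha\in H}d_\alpha\alpha^\vee$ has $d_\alpha>0$ on $O$ and pairs nonnegatively with $H-O$. By positivity of the inverse Cartan matrices of the components of $H-O$, we get $d_\alpha>0$ on every component of $H$ meeting $O$. On the other components the coefficients are those of $\mu^\diamond-\nu_b$.

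By $(*)$, the vector $\nu$ is dominant, and its breaks are $O$ and the breaks of $\nu_b$. It satisfies \eqref{integral}, so it defines a second class of type $H$.
\end{proof}

\subsection{Part (3) of Theorem C}
A \emph{twisted Coxeter element} is a product $s_1\cdots s_n\s_0$, formed for some basis $\Delta$, with one simple reflection from each $\s_0$-orbit. It fixes no nonzero vector. We call $o\in\bar\fa$ a \emph{Coxeter vertex} if it is fixed by an element of $W_a\s$ whose linear part is a twisted Coxeter element.

Such points exist, since any element of this kind has a fixed point and may be conjugated by $W_a$. They are $\s$-invariant, since $\bar\fa$ is a fundamental domain for $W_a$. Every $\s$-invariant special vertex of $\fa$ is a Coxeter vertex. So the following theorem contains Theorem C (3). As in \cite{Oo}, the idea is to use companion matrices, here in the form of Steinberg's cross-section.

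\begin{thm}
Suppose that $W_K$ fixes a Coxeter vertex $o$. Then for each type $H$, one EKOR stratum meets all classes of type $H$ in $B(G,\mu)$.
\end{thm}

\begin{proof}
Enlarging $K$ shrinks $\EO^K(\mu)$, so we may assume that $W_K$ is the stabilizer of $o$ in $W_a$. Let $h\in W_K\s$ have linear part $c=s_1\cdots s_n\s_0$, where $s_i$ belongs to the simple root $\alpha_i$ in the orbit $O_i$. Put $g=t^\mu h$ and $\beta_i=s_1\cdots s_{i-1}(\alpha_i)$.

Let $[b]$ have type $H$ and Newton point $\nu$, with breaks $O_{i_1},\dots,O_{i_k}$, where $i_1<\dots<i_k$. For $i\in\{i_1,\dots,i_k\}$ consider
\[
a_i(y)=\la\omega_{O_i},\,y-g^{-1}y-\nu\ra .
\]
Its linear part is $\omega_{O_i}-c\,\omega_{O_i}=\beta_i$. By \eqref{integral}, it takes an integral value at the special vertex $g(0)\in\mu+\s(0)+\ZZ\Phi^\vee$. So $a_i$ is an affine root. Define
\[
\gamma_b=u_{a_{i_1}}\cdots u_{a_{i_k}}\,\dot g\in G(L)\s .
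\]

We have $a_i(o+\mu)=c_{O_i}(b)\geq0$. Hence $\gamma_b=\dot t^\mu p_b\s$ with $p_b\in P_K$. The factors with $O_i\subset H$ do not affect the class of $p_b$ modulo the pro-unipotent radical $P_K^+$. By $(*)$, the other factors depend only on $H$. Since $P_K^+$ is normal in $P_K$ and contained in $I$, all the elements $\dot t^\mu p_b$ lie in one EKOR stratum. They have the Kottwitz invariant of $t^\mu$. It remains to show that $\dot t^\mu p_b$ has Newton point $\nu$.

Let $y\in V$ be the point with $y-g^{-1}y=\nu$. All the $a_{i_j}$ vanish at $y$, so $\gamma_b(y-\nu)=y$. Let $c_j$ be obtained from $c$ by deleting $s_{i_j},\dots,s_{i_k}$, and put $c_{k+1}=c$. Then
\[
gy=y+c_{k+1}\nu,\qquad c_j=s_{\beta_{i_j}}c_{j+1},\qquad c_1\nu=\nu .
\]
The root $c_{j+1}^{-1}\beta_{i_j}$ is negative, so $a_{i_j}(y+c_{j+1}\nu)\leq0$. By \eqref{sl2},
\[
u_{a_{i_j}}(y+c_{j+1}\nu)\in U_{-\beta_{i_j}}\cdot(y+c_j\nu).
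\]
Let $U^-$ be generated by the negative root subgroups. The root $\beta_{i_j}$ involves $\alpha_{i_j}$, while $\beta_{i_l}$ does not for $l<j$. So $u_{a_{i_1}}\cdots u_{a_{i_{j-1}}}$ conjugates $U_{-\beta_{i_j}}$ into $U^-$. It follows that $\gamma_b(y)\in U^-\cdot(y+\nu)$.

The retraction of the building onto $V$ along $U^-$-orbits does not increase distances. Thus $\gamma_b^{-1}y$ and $\gamma_by$ are at distance at least $2|\nu|$. This means that the translates of the segment $[y-\nu,y]$ under the powers of $\gamma_b$ form a geodesic. The dominant vector-valued distance from $y$ to $\gamma_b^my$ is therefore $m\nu$.

For any $\gamma\in G(L)\s$, the limit of $1/m$ times this distance is independent of $y$ and invariant under conjugation. Taking $\gamma=\dot w\s$ shows that it is the Newton point.
\end{proof}

\section{Newton strata of Coxeter type}

\subsection{Classical Deligne-Lusztig varieties in $G(L)/P_K$}\label{def}
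Let $w\in\tW$ and $\xi=\nu_w$. Write $w=u\tau$ with $u\in W_\xi$ and $\tau\s(\fa_\xi)=\fa_\xi$. Let $\Sigma\subset\tS_\xi$ be the smallest $\tau\s$-stable set containing the support of $u$. We call $w$ \emph{finite} if $W_\Sigma$ is finite. We call it \emph{Coxeter} if, in addition, a reduced word for $u$ has exactly one letter from each $\tau\s$-orbit of $\Sigma$. This includes both the $\s$-Coxeter elements with finite support and the straight elements, which are the two kinds occurring in \cite{GH}.

Let $w$ be finite. Then $\nu_\tau=\xi$, and $\theta=\Ad(\dot\tau)\s$ is the Frobenius of the $F$-form $\JJ_{\dot\tau}$ of $M_\xi$. By Lang's theorem for the parahoric subgroup of type $\Sigma$, every element of $I_\xi\dot w$ is $\s$-conjugate to $\dot\tau$ under $M_\xi(L)$. In particular it has Newton cocharacter $\xi$. We set
\[
D_w(b)=\{hP_K;\ h^{-1}b\s(h)\in I_\xi\dot w\}.
\]
This is empty unless $[b]=[\dot\tau]$. For $b=\dot\tau$, any such $h$ centralizes $\xi$, so $D_w(b)$ is the image of
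\[
\{hI_\xi\in M_\xi(L)/I_\xi;\ h^{-1}\theta(h)\in I_\xi\dot uI_\xi\}.
\]
By \cite[Proposition 2.2.1]{GH}, the latter is a disjoint union of $\JJ_b(F)$-translates of the classical Deligne-Lusztig variety of $u$.

We say that $X(\mu,b)_K$ is of \emph{Deligne-Lusztig type} if it is a union of sets $D_w(b)$ with $w$ finite. It is of \emph{Coxeter type} if these $w$ can be chosen Coxeter. We do not ask that $w$ be admissible or lie in ${}^K\tW$.

\subsection{Levi data}\label{levi}
For a $K$-dominant vector $\xi$, put $K_\xi=\{s\in K;\ \bar s\xi=\xi\}\subset\tS_\xi$. This is the type of the parahoric subgroup $P_K\cap M_\xi(L)$.

\begin{lem}\label{EO}
Let $w\in W_K\Adm(\mu)W_K$. Let $\xi$ be $K$-dominant and fixed by $\overline{w\s}$, with $(\xi,\nu_w)=m(\xi)$. Then $\xi\in C(w)$. If moreover $w$ has no left descent in $K_\xi$, then $w\in\EO^K(\mu)$.
\end{lem}

\begin{proof}
The vector $v=wx-x$ lies in $\Pi$, and $(\xi,v)=m(\xi)$. Let $a\in\Inv(w)$, so that $a(x)\leq0\leq a(wx)$. If $\bar a(v)>0$, then $\bar a(\xi)\geq0$ by \eqref{face}. Otherwise the affine root $a\circ w\s$ vanishes at $x$ and is positive on $\fa$. Its linear part has the value $\bar a(\xi)$ at $\xi$, so again $\bar a(\xi)\geq0$. Thus $\xi\in C(w)$.

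If $s\in K$ is a left descent of $w$, its root $a\in\Inv(w)$ also satisfies $\bar a(\xi)\leq0$ by $K$-dominance. So $s\in K_\xi$.
\end{proof}

Suppose now that $c_O(b)=0$ at every break, or equivalently that $(\nu_b,\nu_b)=m(\nu_b)$. Let $\Xi$ be the set of $K$-dominant $\xi\in W_0\nu_b$ fixed by $\bar\s$. For $\xi\in\Xi$ the group $M_\xi$ is defined over $F$. Let $\mu_\xi$ be the class of those conjugates of $\mu$ with $(\xi,\mu_\xi)=m(\xi)$, and let $[b_\xi]\in B(M_\xi,\mu_\xi)$ be the basic class.

The Hodge-Newton decomposition \cite[Theorem A]{GHN2} states that $b_\xi=h_\xi^{-1}b\s(h_\xi)$ for some $h_\xi\in G(L)$, and that multiplication by the $h_\xi$ gives
\begin{equation}\label{HNdec}
\bigsqcup_{\xi\in\Xi}X^{M_\xi}(\mu_\xi,b_\xi)_{K_\xi}\cong X(\mu,b)_K,
\end{equation}
with open and closed pieces. The index set there consists of $W_K^\s$-orbits of $\s$-stable parabolic subgroups. Each orbit contains exactly one subgroup defined by a vector in $\Xi$.

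Let $E_\xi$ be the set of those $w$ whose EKOR stratum for $(M_\xi,\mu_\xi,K_\xi)$ meets $[b_\xi]$. The admissible set of $(M_\xi,\mu_\xi)$ lies in $\Adm(\mu)$, because in either Bruhat order $rw<w$ means that the wall of $r$ separates $\fa$ from $w\fa$. So $E_\xi\subset\EO^K(\mu)$ by Lemma~\ref{EO}. By \eqref{HNdec} and the disjointness of the EKOR strata,
\begin{equation}\label{list}
\{w\in\EO^K(\mu);\ [b]\in B(G)_w\}=\bigcup_{\xi\in\Xi}E_\xi .
\end{equation}

\subsection{Proof of Theorem A}\label{proofA}
The equivalence of (2) and (3) is Proposition~\ref{minute}.

Assume (2) and (3), and let $w\in E_\xi$. By (2), $I_\xi\dot wI_\xi\subset[b]$. So the Newton point $\nu$ in $M_\xi$ of any element of this double coset lies in $W_0\xi$. It also satisfies $(\xi,\nu)=(\xi,\mu_\xi)=(\xi,\xi)$, whence $\nu=\xi$. An Iwahori double coset contained in a basic class has $\s$-support generating a finite group \cite[Proposition 5.6]{GHN2}. Thus $w$ is finite and $\nu_w=\xi$. By \eqref{HNdec},
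\begin{equation}\label{union}
X(\mu,b)_K=\bigcup_{\xi\in\Xi}\ \bigcup_{w\in E_\xi}D_w(b),
\end{equation}
which proves (1).

Now assume (1). We first show that $(\nu_b,\nu_b)=m(\nu_b)$. By \cite[\S6.6]{HR}, we may take $b=\dot z$ for a straight $z\in\EO^K(\mu)$. Put $\zeta=\nu_z\in C(z)$, and suppose that $(\zeta,\zeta)\neq m(\zeta)$. Proposition~\ref{key} gives $u\in N_{\pm\zeta}$ such that $ub$ lies in $Y_K$ but not in the EKOR stratum of $z$. By \eqref{unip}, $ub=n^{-1}b\s(n)$ with $n\in N_{\pm\zeta}$.

By (1), $nP_K=hP_K$, where $h^{-1}b\s(h)$ has Newton cocharacter $\nu_w$ for some finite $w$. So $h$ conjugates $\nu_w$ to $\zeta$, which gives $h\in M_\zeta(L)\dot v$ with $v\in W_0$. Therefore $nx\in M_\zeta(L)\cdot V$. Each $N_{\pm\zeta}$-orbit in the building meets $M_\zeta(L)\cdot V$ in exactly one point, so $nx=x$. As $n$ is unipotent, $n\in P_K$. Then $ub$ lies in the EKOR stratum of $z$, a contradiction.

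Next let $g\in Y_K\cap[b]$. By (1), after $\s$-conjugation by $P_K$ we have $g\in I_\xi\dot w$, with $w=u\tau$ finite and $\xi=\nu_w$. We normalize $w$ in two steps, each a further $\s$-conjugation of $g$ by $P_K$.

First, conjugating by reflections $s\in K$ which move $\xi$, we make $\xi$ $K$-dominant. By \eqref{move}, this preserves the properties of being finite and of being Coxeter.

Second, we apply \cite[Proposition 3.1.1 and \S3.2]{GH} to $(M_\xi,\theta)$ and the subset $K_\xi$. This replaces $u$ by an element without left descent in $K_\xi$. The new element arises from $u$ by deleting first letters and by $\theta$-conjugations by simple reflections which do not increase the length. Such a conjugation either fixes the element or moves a letter, twisted by $\theta^{\pm1}$, from one end of a reduced word to the other. So $\Sigma$ does not grow, $\xi$ is unchanged, and the Coxeter property is preserved.

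Since $g\in Y_K$, we have $w\in W_K\Adm(\mu)W_K$. Lemma~\ref{EO} now gives $w\in\EO^K(\mu)$ and $\xi\in C(w)$. By Proposition~\ref{red} (2), every class in $B(G)_w$ meets $I_\xi\dot w\subset[b]$. Hence the EKOR stratum of $g$ is contained in $[b]$. This proves (2).\qed

\subsection{Proof of Theorem B}
If $X(\mu,b)_K$ is of Coxeter type, then $(\mu,b)$ is minute by Theorem A. The normalization in \S\ref{proofA} shows that every element of the set \eqref{list} is Coxeter. Conversely, if $(\mu,b)$ is minute and all these elements are Coxeter, then \eqref{union} shows that $X(\mu,b)_K$ is of Coxeter type. That $E_\xi$ consists of Coxeter elements is the condition defining Coxeter type for $(M_\xi,\mu_\xi,K_\xi)$ in \cite[\S2.3]{GHN3}. Those triples are classified in \cite[Theorem 1.4]{GHN3}. So (1) and (2) are equivalent.

We turn to the dimension. Suppose first that $c_O(b)=0$ at all breaks. The $F$-simple factors of the adjoint group of $M_\xi$ on which $\mu_\xi$ is noncentral are those with simple roots in $\HN(b)$. The other factors affect neither the dimension nor the Coxeter condition. By \cite[Theorems 1.2 and 1.3]{GHN3}, each piece of \eqref{HNdec} therefore has dimension at least $r(\mu,b)$, with equality exactly when its triple is of Coxeter type. If all triples are of Coxeter type, then \eqref{union} holds with Coxeter elements, and we get (1). This proves the theorem in the present case.

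It remains to show that $\dim X(\mu,b)_K>r(\mu,b)$ if $\HN(b)$ contains a break. Put $e_O(b)=c_O(b)+\delta_O$, and let $[b_{\max}]$ be the largest class in $B(G,\mu)$. The purity bound of \cite[\S3]{HNY2}, together with Chai's length formula \cite[(1.2)]{HNY2}, reads
\[
\dim X(\mu,b)_K\geq2\sum_Oc_O(b)-\sum_O\bigl(\lceil e_O(b)\rceil-\lceil e_O(b_{\max})\rceil\bigr).
\]
The defect of $b$, computed in the quasi-split inner form of the adjoint group, equals $2\sum_O(\lceil e_O(b)\rceil-e_O(b))$. It also equals the number of $O$ with $e_O(b)\notin\ZZ$; see \cite[Proposition 3.9]{Sc}. Hence
\[
2\sum_Oe_O(b)=\sum_O\bigl(\lceil e_O(b)\rceil+\lfloor e_O(b)\rfloor\bigr).
\]
For $\mu=0$ and $b=1$ this says $2\sum_O\delta_O=\sum_O\lceil\delta_O\rceil$. Since $e_O(b_{\max})\geq\delta_O$, we obtain
\[
\dim X(\mu,b)_K\geq\sum_O\lfloor e_O(b)\rfloor .
\]

The number $r(\mu,b)$ counts the orbits in $\HN(b)$ which are distinguished in the Tits index of $\JJ_b$. For such an orbit, $[b]$ has a representative $\dot z$ with $z\in W_at^\mu$, $\nu_z=\nu_b$ and $\overline{z\s}(\omega_O)=\omega_O$. So $e_O(b)\in\ZZ$, by \eqref{height} at $y=0$. Each of these orbits thus contributes at least $1$ to the sum. By \eqref{integral}, so does a break in $\HN(b)$, and a break is not among them.\qed

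\medskip
In the cases of Theorem B, the isomorphism \eqref{HNdec} transports the Bruhat-Tits stratification of \cite[\S2.4]{GHN3} to $X(\mu,b)_K$. So on each piece the strata and their closure relations are described by the building of $\JJ_b$, as they are in \cite{GH} for basic $b$.

\section{Examples}

\subsection{Split groups and minuscule coweights}\label{table}
Let $G$ be split, adjoint and simple, and let $\mu=\omega_j^\vee$ be minuscule, in Bourbaki's numbering. The Hodge-Newton types are the empty set and the connected subdiagrams $H$ containing $j$. For $H\neq\emptyset$, the pair $(\mu,b_H)$ is minute if and only if the fundamental coweight of $H$ at $j$ has all its simple coroot coefficients at most $1$.

If $H$ is empty, or of type $A$ with $j$ as an end node, then $X(\mu,b_H)_K$ is of Coxeter type for every $K$. The other non-basic strata of Deligne-Lusztig type are the following.

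\medskip
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$(G,\mu)$ & $H$ & Coxeter type if and only if\\
\hline
$(A_{n-1},\omega_j^\vee)$, $n\geq5$, $1<j<n-1$ & $A_3$ & $\tS-K\subset\{s_i,s_{i+1}\}$ for some $i\in\ZZ/n$\\
\hline
$(C_n,\omega_n^\vee)$, $n\geq3$ & $C_2$ & $\tS-K\subset\{s_i,s_{i+1}\}$ for some $i$\\
\hline
$(D_n,\omega_n^\vee)$, $n\geq5$ & $D_4$ & $\tS-K\subset\{s_0,s_1\}$ or $\{s_{n-1},s_n\}$\\
\hline
$(E_6,\omega_1^\vee)$ & $D_5$ & $K$ is hyperspecial\\
\hline
$(E_7,\omega_7^\vee)$ & $D_6$ & $K$ is hyperspecial\\
\hline
\end{tabular}
\end{center}
\medskip

The list is up to isomorphism, and in the first row $j$ is the middle node of $H$. To get the last column, we apply \cite[Theorem 1.4]{GHN3} to the image of $x$ in the apartment of each $W_0$-conjugate of $H$.

In type $A$, among any four coordinates of $x$, three must be congruent modulo $\ZZ$. In type $C$, among any two coordinates, one must lie in $\frac12\ZZ$. In type $D$ both half-spin coweights of $D_4$ occur, so among any four coordinates, three must lie in $\ZZ$ or three in $\frac12+\ZZ$. These conditions give the first three rows.

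In type $E$ a special point $x$ satisfies the condition. Conversely, all pairs of orthogonal roots are conjugate, and the condition forces one root of each pair to be integral at $x$. Suppose that $\alpha(x)\notin\ZZ$. Then all roots orthogonal to $\alpha$ are integral at $x$. Their Weyl group is transitive on the roots $\beta$ with $\la\beta,\alpha^\vee\ra=1$, so the values $\beta(x)$ are congruent modulo $\ZZ$. Two such roots add up to $\alpha$, so none is integral. But two of them are orthogonal, a contradiction.

In particular, for abelian varieties of dimension $n$, the Newton strata which are unions of EKOR strata are exactly those of $p$-rank at least $n-2$, at every parahoric level.

\subsection{Part (4) of Theorem C}
Let $G=PGSp_8$, $\mu=(\frac12,\frac12,\frac12,\frac12)$ and $K=\tS-\{s_2\}$. Take $\fa=\{\frac12>y_1>\dots>y_4>0\}$, so that $x=(\frac12,\frac12,0,0)$. The admissible element $\tau$ of length zero acts by $(\tau y)_i=\frac12-y_{5-i}$. The classes $[b_1]$ and $[b_2]$ with Newton points $(\frac14,\frac14,\frac14,\frac14)$ and $(\frac16,\frac16,\frac16,0)$ both have type $\Delta$. They correspond to the slopes $\{\frac14,\frac34\}$ and $\{\frac13,\frac12,\frac23\}$.

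\begin{prop}
No EKOR stratum meets both $[b_1]$ and $[b_2]$.
\end{prop}

\begin{proof}
The condition $wx-x\in\Pi=[-\frac12,\frac12]^4$ leaves three $W_K$-double cosets in $W_a\tau$. Their minimal elements are $\tau$, $s_2\tau$ and $s_2s_1s_3s_2\tau$. So an element $w\neq\tau$ of $\EO^K(\mu)$ has one of the forms
\begin{itemize}
\item $s_2uu'\tau$, with $u,u'$ initial segments of $s_1s_0s_1$ and $s_3s_4s_3$;
\item $s_2s_1s_3s_2uu'\tau$, with $u,u'$ initial segments of $s_0s_1s_0$ and $s_4s_3s_4$.
\end{itemize}

Suppose that $[b_1]\in B(G)_w$. By Proposition~\ref{red} (1), $w$ dominates a straight element of length $\la2\rho,\nu_{b_1}\ra=5$. If $\ell(w)=5$, then $w$ is straight and $B(G)_w=\{[b_1]\}$.

So let $\ell(w)\geq6$. The elements $s_2s_1s_0s_1\tau$ and $s_2s_3s_4s_3\tau$ have dominant Newton point $(\frac12,0,0,0)$, whose type is not $\Delta$. By Proposition~\ref{const}, $w$ dominates neither. This leaves only $w=s_2s_1s_3s_2s_0s_4\tau$.

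We apply \eqref{DL} with $s=s_2$. The element $s_2ws_2=s_1s_3s_0s_4\tau$ lies in $W_K\tau$ and $\tau$ normalizes $K$, so its double coset is basic by Lang's theorem. The element $s_2w$ has length $5$ and acts by
\[
y\mapsto(\tfrac12-y_2,\ \tfrac12+y_4,\ y_1-\tfrac12,\ \tfrac12-y_3).
\]
Its Newton vector is $\frac14(-1,1,-1,1)$, so it is straight of class $[b_1]$. Hence $B(G)_w$ consists of $[b_1]$ and the basic class.
\end{proof}

\end{document}
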